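\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{example}[lemma]{EXAMPLE}

\newcommand{\real}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vx}{\ve_x}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\Pot}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K^+}
\newcommand{\Sup}{\mathcal S}
\newcommand{\Sc}{\mathcal S_c}
\newcommand{\tK}{\widetilde K}
\newcommand{\cc}{\subset\subset}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}

\title{Extreme Jensen measures\\ in arbitrary $\mathcal P$-harmonic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

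\begin{document}
\maketitle

\begin{abstract}
The extreme Jensen measures for a point are determined in every $\Pot$-harmonic space, with no assumption of ellipticity, approximation or transience. The Jensen measures supported by a compact set $K$ always form a closed face of the set of representing measures for potentials. Its extreme points arise by reducing the Dirac measure on the union of a subset of $K$ and the complement of a hull of $K$. This hull need not be compact, and it is described by means of the strong minimum principle. Under Doob's convergence axiom, the approximation property of Hansen and Netuka is shown to be necessary for their description of the extreme points. For the heat equation, all open sets where that description is valid are found.
\end{abstract}

The extreme points of the set $J_x(Y)$ of Jensen measures for a point $x$ of a Euclidean domain $Y$ were investigated by Cole and Ransford \cite{CR} and by Roy \cite{Roy}. The most general description known to us is due to Hansen and Netuka. For a $\Pot$-harmonic Bauer space $Y$ they obtained
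\begin{equation}\label{old}
\ext J_x(Y)=\{\vx\}\cup\{\vx^{V^c}\colon V\mbox{ finely open $K_\sigma$-set},\ x\in V\cc Y\}
\end{equation}
under the hypothesis that every Jensen measure for $x$ on $Y$ is already a Jensen measure on some relatively compact open subset \cite[Theorem 2]{HN}. They derived this hypothesis from an approximation property (AP), which elliptic spaces have, and also from a transience property (GTP). They showed by an example that it can fail for the heat equation. The later papers \cite{HN18,HN19} refer to these sufficient conditions.

In this note the hypothesis is removed. To a compact set $K$ we attach its hull $\tK$ with respect to the superharmonic functions on $Y$. In \emph{every} $\Pot$-harmonic space, $J_x(Y)$ is a union of closed faces of the set of representing measures for potentials, and (\ref{old}) becomes true once ``$V\cc Y$'' is replaced by ``$\tK\setminus K\subset V\subset \tK$ for some compact $K$'' (Theorem \ref{main}). The hull has an intrinsic description (Theorem \ref{exits}), which for the heat equation is a statement about paths (Proposition \ref{heat-hull}).

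This also settles the exact range of the earlier results. The hypothesis of \cite[Theorem 2]{HN} is necessary for (\ref{old}) (Theorem \ref{pointwise}). Under Doob's convergence axiom, (\ref{old}) holds at all points if and only if (AP) holds (Theorem \ref{ap}), and the axiom cannot be omitted (Example \ref{book}). Property (GTP) implies (AP) (Theorem \ref{transient}). For the heat equation, (\ref{old}) holds at all points if and only if $Y$ satisfies an elementary geometric condition (Theorem \ref{heat}).

The method of exhibiting faces and then applying Mokobodzki's theorem is that of \cite{HN}, and it goes back to \cite[Section VII.9]{BH}. Lemmas \ref{decomp} and \ref{poles} use pasting arguments familiar from extension and approximation theorems on compact sets (cf.\ \cite[Section 2.3]{CC} and \cite{BH78,GGG}); here they are carried out on a closed set. The hull is modelled on the plurisubharmonic hull of complex analysis. A path condition like that of Proposition \ref{heat-hull} occurs in Watson's extension theorem for supertemperatures \cite{W08}.

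\medskip
Throughout, $Y$ is a $\Pot$-harmonic space with a countable base (see \cite{BH,CC}). This includes the spaces considered in \cite{HN}; we do not need a base of regular sets. Let $\W$ be the cone of hyperharmonic functions $v\ge0$ on $Y$, and $\Pot$ the cone of continuous real potentials. For open $U$, let $\Sup(U)$ be the set of superharmonic functions on $U$, let $\Sc(U)$ consist of the continuous real ones, and let $\K(U)$ be the set of continuous functions $f\ge 0$ on $Y$ with compact support in $U$. We put $\Sc:=\Sc(Y)$. Relatively compact sets $A$ are called \emph{bounded}, written $A\cc Y$. As usual, $R_f:=\inf\{v\in\W\colon v\ge f\}$ and $R_v^A:=R_{v1_A}$.

For $x\in Y$, let $M_x(\Pot)$ be the set of Radon measures $\mu\ge0$ with $\mu(p)\le p(x)$ for all $p\in\Pot$. It is convex, and compact for pointwise convergence on $\Pot$. For $x\in U$, the set $J_x(U)$ of \emph{Jensen measures} consists of the measures $\mu\ge 0$ with compact support in $U$ such that $\mu(u)\le u(x)$ for all $u\in\Sup(U)$. For compact $K$ we define
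$$
J_x(Y,K):=\{\mu\in J_x(Y)\colon \supp\mu\subset K\},\qquad J'_x(Y):=\bigcup_{x\in U\cc Y}J_x(U).
$$
Then $J'_x(Y)\subset J_x(Y)\subset M_x(\Pot)$. We shall use the following standard facts (see \cite[Chapters I--III, V, VI]{BH} and \cite[Chapters 2, 7]{CC}).

\begin{description}
\item[(F1)] Hyperharmonicity is a local property, and open subsets of $Y$ are $\Pot$-harmonic spaces. Functions in $\W$ are increasing limits of functions in $\Pot$. Functions in $\Sup(U)$ are increasing limits of functions in $\Sc(U)$, so Jensen measures may be tested on $\Sc(U)$.
\item[(F2)] If $u$ is hyperharmonic on an open set $U$, has lower limit $\ge0$ at every point of $\partial U$, and $u\ge -p$ for some $p\in\Pot$, then $u\ge0$.
\item[(F3)] If $f\ge0$ is continuous and has a majorant in $\Pot$, then $R_f\in\Pot$, and $R_f$ is harmonic outside $\supp f$. If $0\le f_n\uparrow f$ with $f_n$ continuous, then $R_{f_n}\uparrow R_f\in\W$. For each $p\in\Pot$ there is a strictly positive $v\in\Sc$ such that $p/v$ vanishes at infinity.
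\item[(F4)] For $A\subset Y$ there is a unique measure $\vx^A$ with $\vx^A(v)=R_v^A(x)$ for all $v\in\W$. It equals $\vx$ if $x\in A$, and is the balayage of $\vx$ on $A$ otherwise. It is carried by every finely closed Borel set containing $A$, and it does not charge open subsets of $A\setminus\{x\}$.
\item[(F5)] There is a strict potential $p_0\in\Pot$: for each $x$, the only $\mu\in M_x(\Pot)$ with $\mu(p_0)=p_0(x)$ is $\vx$. In particular, $p_0>0$, and $R_{p_0}^A<p_0$ outside $\ov A$.
\item[(F6)] $\ext M_x(\Pot)=\{\vx^A\colon A\subset Y\}$, and each of these measures is $\vx^F$ for some finely closed $G_\delta$-set $F$ (see \cite{Moko}, \cite[VI.12.5]{BH}, \cite[(2)]{HN}).
\end{description}

For an open set $B$, let
$$
\Q(B):=\{R_f\colon f\in\K(B)\},\qquad B^*:=\{R_{p_0}^B=p_0\}.
$$
If $q\in\Q(B)$ and $A\supset B$, then $R_q^A=q$. By (F3), every $R_p^B$, $p\in\Pot$, is the limit of an increasing sequence in $\Q(B)$. The set $B^*$ is a finely closed $G_\delta$-set containing $B$. By (F5), $\ve_z^B=\ve_z$ for $z\in B^*$, and hence
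\begin{equation}\label{star}
\vx^{E\cup B}=\vx^{E\cup B^*}\qquad(E\subset Y,\ x\in Y).
\end{equation}
For a closed set $A$ and $x\in A$, we introduce
\begin{align*}
N_x(A)&:=\{\mu\in M_x(\Pot)\colon \mu(q)=q(x)\mbox{ for all }q\in\Q(A^c)\}\\
&\phantom{:}=\{\mu\in M_x(\Pot)\colon \mu(R_p^{A^c})=R_p^{A^c}(x)\mbox{ for all }p\in\Pot\}.
\end{align*}
The first form shows that $N_x(A)$ is a closed face of $M_x(\Pot)$. It increases with $A$.

\begin{lemma}\label{decomp}
Let $A$ be closed, let $G\supset A$ be open, and let $u\in\Sc(G)$ satisfy $u\ge-p$ on $A$ for some $p\in\Pot$. For every compact $K\subset A$, there are $w\in\Pot$ and $q_n\in\Q(A^c)$ such that $w-q_n\to u$ uniformly on $K$.
\end{lemma}

\begin{proof}
Replacing $p$ by $p+p_0$ and shrinking $G$, we may assume that $u>-p$ on $G$. Choose an open set $D$ with $A\subset D\subset\ov D\subset G$ and a continuous function $0\le\vp\le1$ with $\vp=1$ on $D^c$ and $\supp\vp\subset A^c$. By (F3) and (F5), the function $p_0-R_{\vp p_0}$ is continuous and strictly positive on $K$. So there is $c>0$ with
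$$
u+R_{\vp p}+cR_{\vp p_0}\le cp_0\quad\mbox{on }K.
$$
Let $f:=\vp(p+cp_0)$ and $q:=R_f\in\Pot$. Then $u+q\le cp_0$ on $K$, whereas $u+q>cp_0$ on $G\setminus D$. Hence the definitions
$$
w:=(u+q)\wedge(cp_0)\ \mbox{ on }G,\qquad w:=cp_0\ \mbox{ on }Y\setminus\ov D
$$
are compatible and yield $w\in\Sc$ with $w=u+q$ on $K$. Since $-p\le w\le cp_0$, (F2) shows that $w\in\Pot$. Take $f_n\in\K(A^c)$ with $f_n\uparrow f$ and put $q_n:=R_{f_n}$. Then $q_n\uparrow q$, uniformly on $K$ by Dini's theorem.
\end{proof}

Taking $K=\{x\}\cup\supp\mu$, we see that $\mu(u)\le u(x)$ for every $u$ as in Lemma \ref{decomp} and every $\mu\in N_x(A)$ having compact support in $A$. In particular, if $L$ is compact and $\{x\}\cup\supp\mu\subset L$, then
\begin{equation}\label{local}
\mu\in N_x(L)\iff \mu\in J_x(U)\mbox{ for every open }U\supset L.
\end{equation}
(For ``$\Leftarrow$'', note that each $q\in\Q(L^c)$ is harmonic near $L$.) So a compactly supported measure belongs to $J'_x(Y)$ if and only if it belongs to $N_x(L)$ for some compact $L\ni x$.

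The \emph{hull} of a compact set $K$ is the closed set
$$
\tK:=\{y\in Y\colon u(y)\ge0\mbox{ for every $u\in\Sc$ with $u\ge0$ on $K$}\}.
$$

\begin{lemma}\label{poles}
For every $q\in\Q(\tK^c)$ there is $v\in\Sc$ such that $v=-q$ on $\tK$.
\end{lemma}

\begin{proof}
Let $q=R_f$ with $f\in\K(\tK^c)$, and let $L:=\supp f$. For each $z\in L$ there is $u_z\in\Sc$ with $u_z\ge0$ on $K$ and $u_z(z)<0$. The minimum $u$ of $0$ and finitely many suitable $u_z$ belongs to $\Sc$, vanishes on $\tK$, and is strictly negative on $L$. Choose $c>0$ with $cu<-q$ on $L$, and let
$$
v:=(cu)\wedge(-q).
$$
Near $L$ we have $v=cu$, and outside $L$ the function $-q$ is harmonic. So $v\in\Sc$. Clearly, $v=-q$ on $\tK$.
\end{proof}

The two lemmas give an approximation theorem valid in every $\Pot$-harmonic space.

\begin{proposition}\label{runge}
Let $u$ be continuous and superharmonic on a neighborhood of $\tK$, and let $u\ge-p$ on $\tK$ for some $p\in\Pot$. Then $u$ is a uniform limit on $K$ of functions in $\Sc$.
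\end{proposition}

The growth condition is satisfied by every $u\in\Sc$: we have $u+cp_0\ge0$ on $K$ for some $c>0$, and then on $\tK$.

\begin{lemma}\label{reduced}
Let $A$ be closed, $B:=A^c$, $x\in A$, and $F\subset Y$. Then $\vx^F\in N_x(A)$ if and only if $\vx^F=\vx^{F\cup B}$. If this holds, $F$ is a finely closed $G_\delta$-set, and $\vx^F\ne\vx$, then $V:=Y\setminus(F\cup B^*)$ is a finely open $K_\sigma$-set with $x\in V\subset A$ and $\vx^F=\vx^{V^c}$.
\end{lemma}

\begin{proof}
We have $\vx^{F\cup B}\in N_x(A)$, since $R_q^{F\cup B}=q$ for $q\in\Q(B)$. For the converse, we vary the usual proof of strong subadditivity. Let $p\in\Pot$ and $v:=R_p^B$, and consider $u\in\W$ with $u\le p$ on $Y$ and $u=p$ on $F$. Then $u+v=p+u\wedge v$ on $F\cup B$, and $u\wedge v=v$ on $F$. Reduced functions being additive by (F4),
$$
u+v\ge R_p^{F\cup B}+R_{u\wedge v}^{F\cup B}\ge R_p^{F\cup B}+R_v^F.
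$$
Taking the infimum over $u$, we get $R_p^F+v\ge R_p^{F\cup B}+R_v^F$. If $\vx^F\in N_x(A)$, then $R_v^F(x)=v(x)$, and so $R_p^F(x)=R_p^{F\cup B}(x)$. Thus $\vx^F=\vx^{F\cup B}$. The last statement follows from (\ref{star}).
\end{proof}

\begin{theorem}\label{main}
Let $K$ be compact. Then $J_x(Y,K)\ne\emptyset$ if and only if $x\in\tK$. In this case,
\begin{equation}\label{face}
J_x(Y,K)=\{\mu\in N_x(\tK)\colon\supp\mu\subset K\}
\end{equation}
is a closed face of $M_x(\Pot)$, and
\begin{equation}\label{extK}
\ext J_x(Y,K)=\{\vx^{E\cup\tK^c}\colon E\subset K\}.
\end{equation}
For every $x\in Y$, the set $J_x(Y)$ is a face of $M_x(\Pot)$, and
\begin{equation}\label{new}
\ext J_x(Y)=\{\vx\}\cup\{\vx^{V^c}\colon x\in V\in\mathcal V\},
\end{equation}
where $\mathcal V$ is the family of all finely open $K_\sigma$-sets $V$ such that $\tK\setminus K\subset V\subset\tK$ for some compact $K$.
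\end{theorem}

\begin{proof}
If $J_x(Y,K)\ne\emptyset$, then $x\in\tK$ by the definition of the hull. Now let $x\in\tK$ and $B:=\tK^c$.

If $\mu\in J_x(Y,K)$ and $q\in\Q(B)$, then Lemma \ref{poles} gives $\mu(-q)\le-q(x)$. Hence $\mu\in N_x(\tK)$. Conversely, Lemma \ref{decomp} applies with $A=\tK$ to every $u\in\Sc$, so every $\mu\in N_x(\tK)$ supported by $K$ is a Jensen measure. This proves (\ref{face}). Its right side is the intersection of two closed faces of $M_x(\Pot)$.

Next we claim that
\begin{equation}\label{thin}
B^*\subset B\cup K.
\end{equation}
Let $z\in\tK\setminus K$. Choose $\vp\in\K(Y\setminus\{z\})$ with $\vp\le1$ and $\vp=1$ on $K$, and let $w:=R_{\vp p_0}$. Then $w=p_0$ on $K$ and $w(z)<p_0(z)$. Let $q\in\Q(B)$, $q\le p_0$. By Lemma \ref{poles}, $w-q$ coincides on $\tK$ with a function in $\Sc$. It is nonnegative on $K$, hence at $z$. Taking the supremum over $q$, we obtain $R_{p_0}^B(z)\le w(z)<p_0(z)$. So (\ref{thin}) holds.

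Let $E\subset K$ and $\mu:=\vx^{E\cup B}$. By (F4) and (\ref{thin}), $\mu$ is carried by the finely closed set $K\cup B^*=K\cup B$ and does not charge $B$. So $\supp\mu\subset K$. By Lemma \ref{reduced}, $\mu\in N_x(\tK)$. Hence $\mu\in J_x(Y,K)$, and $\mu$ is extreme by (F6). In particular, $J_x(Y,K)\neq\emptyset$.

Conversely, let $\mu\in\ext J_x(Y,K)$. Since $J_x(Y,K)$ is a face, $\mu=\vx^F$ for a finely closed $G_\delta$-set $F$. So $\mu$ is carried by $E:=F\cap K$. If $p\in\Pot$, $w\in\W$, and $w\ge p$ on $E$, then
$$
w(x)\ge\mu(w)\ge\mu(p)=R_p^F(x).
$$
Therefore $R_p^E(x)=R_p^F(x)$, that is, $\mu=\vx^E$. By Lemma \ref{reduced}, $\mu=\vx^{E\cup B}$. This proves (\ref{extK}). If $\mu\ne\vx$, the same lemma gives $\mu=\vx^{V^c}$ with $x\in V:=Y\setminus(E\cup B^*)$, and $V\in\mathcal V$ by (\ref{thin}).

Finally, $J_x(Y)$ is the directed union of the faces $J_x(Y,K)$. So it is a face, and its extreme points are those of the sets $J_x(Y,K)$. If $\tK\setminus K\subset V\subset\tK$, then $V^c=(K\setminus V)\cup\tK^c$. Thus (\ref{new}) follows.
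\end{proof}

If all hulls are compact, then $\mathcal V$ consists of the bounded finely open $K_\sigma$-sets (given such a set $V$, take for $K$ the hull of $\ov V$), and (\ref{new}) turns into (\ref{old}).

\medskip
To apply Theorem \ref{main} one has to find $\tK$. This can be done without any knowledge of global superharmonic functions. Given open sets $W'\subset W$, we call $W'$ \emph{accessible in $W$} if every hyperharmonic function $v\ge0$ on $W$ which is strictly positive on $W'$ is strictly positive on $W$. An \emph{exit} is a decreasing sequence $(W_n)_{n\ge0}$ of open sets such that each $W_{n+1}$ is accessible in $W_n$ and each compact set meets only finitely many $W_n$.

\begin{theorem}\label{exits}
Let $K$ be compact and $y\in Y$. Then $y\notin\tK$ if and only if there is an exit $(W_n)$ with $y\in W_0\subset K^c$.
\end{theorem}

\begin{proof}
Suppose that $u\in\Sc$, $u\ge0$ on $K$, and $u(y)<0$. Let $W_n:=\{u<-np_0\}$. Only accessibility has to be checked. Let $v\ge0$ be hyperharmonic on $W_n$ and strictly positive on $W_{n+1}$, and let $w:=\sup_k kv$. The function $w+u+np_0$ is hyperharmonic on $W_n$ and has lower limit $\ge0$ at $\partial W_n$. It is infinite on $W_{n+1}$ and at least $-p_0$ on $W_n\setminus W_{n+1}$. By (F2), $w\ge-(u+np_0)>0$ on $W_n$. So $v>0$ on $W_n$.

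Conversely, let $(W_n)$ be an exit with $y\in W_0\subset K^c$, and let $L_0:=\{y\}$. Given a compact $L_n\subset W_n$, we construct a compact $L_{n+1}\subset W_{n+1}$ and a function $s_n\in\K(W_n)$ which is strictly positive on $L_n$ and subharmonic on $Y\setminus L_{n+1}$. Choose $f_k\in\K(W_{n+1})$ increasing to $1_{W_{n+1}}$, and let $q_k$ be the reduced function of $f_k$ in the harmonic space $W_n$. By accessibility, $\sup_kq_k>0$ on $W_n$. So $q_k>0$ on $L_n$ for some $k$, and we put $L_{n+1}:=\supp f_k$. By (F3), there is a strictly positive $v\in\Sc(W_n)$ such that $q_k/v$ vanishes at infinity in $W_n$. For small $\delta>0$, the function $s_n:=(q_k-\delta v)^+$, extended by $0$, has the required properties.

Let $c_0:=1$, choose $c_{n+1}>0$ such that $c_{n+1}s_{n+1}>c_ns_n$ on $L_{n+1}$, and define
$$
s:=\sup\nolimits_{n\ge0}c_ns_n.
$$
Locally this is a maximum of finitely many functions. Near a point $z$ we may omit the finitely many $n$ with $z\in L_{n+1}$, because for them $c_ns_n<c_{n+1}s_{n+1}$ near $z$. The remaining functions are subharmonic near $z$. Thus $-s\in\Sc$. Since $s=0$ on $K$ and $s(y)>0$, we have $y\notin\tK$.
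\end{proof}

Let $\hat K$ denote the union of $K$ and the bounded components of $K^c$. If $Y$ is connected, $\hat K$ is compact \cite[Lemma 1]{GGG}.

\begin{corollary}\label{elliptic}
If $Y$ is connected and elliptic, then $\tK=\hat K$.
\end{corollary}

\begin{proof}
By (F2), $\hat K\subset\tK$. Let $K=K_0\subset K_1\subset\dots$ be compact sets whose interiors cover $Y$, and let $W_n:=Y\setminus\hat K_n$. Every component of $W_n$ is unbounded and hence meets $W_{n+1}$. By ellipticity, $(W_n)$ is an exit. So $W_0\cap\tK=\emptyset$.
\end{proof}

We turn to the question of when the simpler formula (\ref{old}) is valid. The answer depends on one measure for each $K$, namely $\vx^{\tK^c}$, which is an extreme point of $J_x(Y,K)$ by (\ref{extK}).

\begin{lemma}\label{last}
Let $K\subset L$ be compact and $x\in K$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\vx^{\tK^c}=\vx^{(\tK\cap L)^c}$.
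\item[\rm(ii)] $\vx^{\tK^c}\in N_x(L)$.
\item[\rm(iii)] $J_x(Y,K)\subset N_x(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{reduced}, (i) and (ii) are equivalent, and (iii) implies (ii). Suppose (ii), and let $\mu\in J_x(Y,K)$, $q\in\Q(L^c)$, $B:=\tK^c$. By (\ref{face}),
$$
q(x)\ge\mu(q)\ge\mu(R_q^B)=R_q^B(x)=\vx^B(q)=q(x).
$$
So (iii) holds.
\end{proof}

\begin{theorem}\label{pointwise}
For every $x\in Y$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $J_x(Y)=J'_x(Y)$.
\item[\rm(b)] Formula $(\ref{old})$ holds.
\item[\rm(c)] For every compact $K\ni x$ there is a compact $L\supset K$ with $\vx^{\tK^c}=\vx^{(\tK\cap L)^c}$.
\end{itemize}
\end{theorem}

\begin{proof}
If $x\in V\cc Y$, then $\vx^{V^c}$ is supported by $\ov V$ and lies in $N_x(\ov V)$. Together with (\ref{local}), (F6) and Lemma \ref{reduced}, this shows that the right side of (\ref{old}) equals $J'_x(Y)\cap\ext M_x(\Pot)$. By Theorem \ref{main}, the left side equals $J_x(Y)\cap\ext M_x(\Pot)$. So (a) implies (b), which is \cite[Theorem 2]{HN}. If (b) holds, then $\vx^{\tK^c}\in J'_x(Y)$, and (c) follows from Lemma \ref{last}. Finally, (c) implies (a) by Lemma \ref{last} and (\ref{local}).
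\end{proof}

The approximation property of \cite{HN} and Doob's convergence axiom read as follows.
\begin{description}
\item[(AP)] Every compact $K$ has a bounded open neighborhood $U$ such that $\Sc(U)|_K$ lies in the uniform closure of $\Sc|_K$.
\item[(D)] On any open set, the limit of an increasing sequence of harmonic functions is harmonic provided it is finite on a dense subset.
\end{description}

\begin{theorem}\label{ap}
Property {\rm(AP)} holds if and only if, for every compact $K$, there is a compact $L\supset K$ such that
\begin{equation}\label{uniform}
\vx^{\tK^c}=\vx^{(\tK\cap L)^c}\qquad\mbox{for all }x\in K.
\end{equation}
In particular, it holds if all hulls are compact. If $Y$ satisfies {\rm(D)}, then {\rm(AP)} holds if and only if $(\ref{old})$ holds for every $x\in Y$.
\end{theorem}

\begin{proof}
Fix a compact $K$ and let $B:=\tK^c$. If $U$ is as in (AP), then $\vx^B\in J_x(U)\subset N_x(\ov U)$ for every $x\in K$. By Lemma \ref{last}, (\ref{uniform}) holds with $L=\ov U$.

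Conversely, suppose (\ref{uniform}), let $U\supset L$ be bounded and open, and let $u\in\Sc(U)$. By Lemma \ref{decomp} with $A=L$, it suffices to approximate $-q$ on $K$ by functions in $\Sc$, for $q\in\Q(L^c)$. By Lemma \ref{last}, $R_q^B=q$ on $K$. So some increasing sequence in $\Q(B)$ converges to $q$ on $K$, uniformly by Dini's theorem, and Lemma \ref{poles} gives the approximation. If $\tK$ is compact, (\ref{uniform}) holds with $L=\tK$.

In view of Theorem \ref{pointwise}, it remains to prove (\ref{uniform}) assuming (D) and $J_y(Y)=J'_y(Y)$ for all $y$. Let $D$ be a bounded open neighborhood of $K$ and $(y_i)$ a dense sequence in $D$. There is an $m$ such that
\begin{equation}\label{harnack}
h\ge0\mbox{ harmonic on }D,\ \ h(y_1)=\dots=h(y_m)=0\quad\Longrightarrow\quad h=0\mbox{ on }K.
\end{equation}
Otherwise there would be harmonic functions $h_m\ge0$ on $D$ vanishing at $y_1,\dots,y_m$ with $\max_Kh_m\ge m$. Their sum would be finite at every $y_i$ and unbounded on $K$, contradicting (D).

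For $y\in D$, let
$$
\nu_y:=\int\ve_z^B\,d\ve_y^{D^c}(z).
$$
Here $\ve_z^B=\ve_z$ if $z\in B$, and $\ve_z^B\in J_z(Y,K)$ if $z\in\tK$, by Theorem \ref{main}. Since $\ve_y^{D^c}\in J_y(Y,\ov D)$, we see that $\nu_y\in J_y(Y,\ov D)$. By assumption, there is a compact $L\supset\ov D$ such that $\nu_{y_i}\in N_{y_i}(L)$ for $1\le i\le m$.

Let $q\in\Q(L^c)$. The function $h\colon y\mapsto\ve_y^{D^c}(q-R_q^B)$ is harmonic and nonnegative on $D$. Since $q$ is harmonic near $\ov D$ and $R_q^B\in\W$,
$$
h(y)=q(y)-\nu_y(q)\ge q(y)-R_q^B(y)\ge0\qquad(y\in D).
$$
So $h$ vanishes at $y_1,\dots,y_m$. By (\ref{harnack}), $R_q^B=q$ on $K$. Thus $\vx^B\in N_x(L)$ for all $x\in K$, and (\ref{uniform}) follows from Lemma \ref{last}.
\end{proof}

Bauer spaces in the sense of \cite{CC} are only required to satisfy the convergence axiom for locally bounded sequences. This is not enough for the last statement of Theorem \ref{ap}.

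\begin{example}\label{book}
There is a $\Pot$-harmonic Bauer space in which $(\ref{old})$ holds at every point, but {\rm(AP)} fails.
\end{example}

\begin{proof}
Let $T:=(-1,\infty)$, let $\Omega$ be the disjoint union of the rectangles $\Omega_n:=(0,n)\times(0,1/n)$, $n\ge1$, and let $\pi\colon\Omega\to T$ be the first coordinate. With $\Omega\cup\{\infty\}$ the one-point compactification, let $Y$ be the closed subset
$$
\{(\pi(y),y)\colon y\in\Omega\}\cup(T\times\{\infty\})
$$
of $T\times(\Omega\cup\{\infty\})$. We identify $Y$ with $\Omega\cup T$, and $\pi$ extends to a proper continuous map $Y\to T$ which is the identity on $T$. In effect, the boundary of each $\Omega_n$ is glued to $T$ by the first coordinate. A continuous function on an open subset of $Y$ is called harmonic if it is classically harmonic on $\Omega$ and if its restriction to $T$ is locally affine off the integers and has left derivative $0$ at the integers.

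We check the axioms. Let $\theta:=0$ on $T$, and on $\Omega_n$ let $\theta$ solve $\Delta\theta=-2$ with boundary values $0$. Then $0<\theta\le n^{-2}$ on $\Omega_n$. So, for $a\in T$, the function $b_a:=(\pi-a)^2+\theta$ is continuous on $Y$, harmonic on $\Omega$, zero at $a$, and strictly positive elsewhere.

Consider the sets $G=\pi^{-1}(I)\setminus C$, where $I=(\alpha,\beta)\cc T$ has length less than $1$ and non-integer endpoints, and $C$ is a finite union of closed rectangles in $\Omega$. Together with the small discs in $\Omega$, they form a base. Let $g$ be continuous on $\partial G$. It has a unique harmonic extension to $I$: this is affine if $I$ contains no integer, and if $I$ contains the integer $k$, it is constant on $[\alpha,k]$ and affine on $[k,\beta]$. We then extend $g$ to each polygonal set $G\cap\Omega_n$ by solving the classical Dirichlet problem. For $a\in\ov I$ and $\ve>0$, there is $M>0$ such that
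$$
|g-g(a)|\le\ve+Mb_a
$$
on $\partial G\cup\ov I$. By the maximum principle in each $\Omega_n$, this inequality holds on $\ov G$. So the extension is continuous on $\ov G$. It is unique, and nonnegative for nonnegative data. Thus $G$ is regular. The same estimate shows that a locally bounded family of harmonic functions is equicontinuous at points of $T$, which gives Bauer's convergence axiom.

Constants are harmonic. The function $\pi$ and the truncated Green functions of the $\Omega_n$, extended by $0$, are superharmonic and separate points. Every harmonic function on $Y$ is constant, so $\pi+1$ is a strictly positive potential. Hence $Y$ is a $\Pot$-harmonic Bauer space.

Let $K$ be compact and $x\in K$. Choose $m\ge1$ such that $x$ lies in the closed set $F:=(-1,m]\cup\Omega_1\cup\dots\cup\Omega_m$. By the description of the solutions above, $1_{F^c}$ is hyperharmonic. So $R_p^{F^c}(x)=0$ for all $p\in\Pot$. Since $\pi\ge\min_K\pi$ on $\tK$, the set $L:=K\cup(F\cap\tK)$ is compact. As $(\tK\cap L)^c\subset\tK^c\cup F^c$, condition (c) of Theorem \ref{pointwise} is satisfied. Thus (\ref{old}) holds.

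Every $v\in\Sc$ is concave between consecutive integers and satisfies $v(k)\ge v(\alpha)$ for $\alpha$ slightly less than an integer $k$. So $v$ is increasing on $T$, and $v\ge v(0)$ on $\Omega$ by the minimum principle. Now let $K:=\pi^{-1}([0,1])$, and let $U$ be any bounded open neighborhood of $K$. There are $n$ and $\zeta\in\Omega_n\setminus\ov U$. The Green function of $\Omega_n$ with pole $\zeta$, multiplied by $-1$ and extended by $0$, is a harmonic function $u$ on $U$ with $u<u(0)$ on $K\cap\Omega_n$. It cannot be approximated on $K$ by functions in $\Sc$.
\end{proof}

The second sufficient condition of \cite{HN} concerns a strictly positive harmonic function $h_0$ on $Y$.
\begin{description}
\item[(GTP)] All sets $\{R_{h_0}^K=h_0\}$, $K$ compact, are compact.
\end{description}
In Bauer spaces it implies, by \cite[Theorem 6]{HN}, that
\begin{equation}\label{hzero}
J_x(Y)=\{\mu\in M_x(\Pot)\colon\supp\mu\cc Y,\ \mu(h_0)=h_0(x)\}\qquad(x\in Y).
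\end{equation}
The converse was proved in \cite[Theorem 7]{HN} for classical potential theory and $h_0=1$. The hull provides a criterion in all spaces.

\begin{theorem}\label{transient}
Let $h_0>0$ be harmonic on $Y$. Then $\tK\subset\{R_{h_0}^K=h_0\}$ for every compact $K$, and $(\ref{hzero})$ holds if and only if these two sets coincide for every $K$. In particular, {\rm(GTP)} implies {\rm(AP)}, and in connected elliptic spaces $(\ref{hzero})$ implies {\rm(GTP)}.
\end{theorem}

\begin{proof}
Suppose that $R_{h_0}^K(z)<h_0(z)$. There is $w\in\W$ with $w>h_0$ on $K$ and $w(z)<h_0(z)$. By (F1) and compactness, we may take $w\in\Pot$. The function $u_z:=w-h_0$ shows that $z\notin\tK$.

If (\ref{hzero}) holds and $R_{h_0}^K(y)=h_0(y)$, then $\ve_y^K\in J_y(Y,K)$, and so $y\in\tK$.

Conversely, suppose that the sets always coincide. Let $\mu$ belong to the right side of (\ref{hzero}), let $K:=\{x\}\cup\supp\mu$, and let $q\in\Q(\tK^c)$. In the proof of Lemma \ref{poles} we may use the functions $u_z\ge-h_0$ just constructed. Since $q$ is bounded by a multiple of $h_0$, the resulting $v$ satisfies $v+ch_0\in\W$ for some $c>0$. So $\mu(v+ch_0)\le v(x)+ch_0(x)$, that is, $\mu(q)\ge q(x)$. By (\ref{face}), $\mu\in J_x(Y)$. The other inclusion in (\ref{hzero}) is trivial.

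The last two assertions follow from Theorem \ref{ap} and Corollary \ref{elliptic}.
\end{proof}

For the rest of the paper, $Y$ is an arbitrary open set in $\real^d\times\real$, $d\ge1$, with points $(y',t)$, and the harmonic functions are the solutions of $\Delta u=\partial u/\partial t$. A continuous path is \emph{descending} if $t$ is strictly decreasing along it. An \emph{escape path} is a descending path $[0,\infty)\to Y$ which eventually leaves every compact subset of $Y$. We use the characterization of supertemperatures by means over small heat balls, and the strong minimum principle: a hyperharmonic function $v\ge0$ on an open set $W$ with $v(z)=0$ vanishes along every descending path in $W$ starting at $z$ (see \cite[Chapter 3]{W12}).

\begin{proposition}\label{heat-hull}
For the heat equation, $y\in\tK$ if and only if every escape path starting at $y$ meets $K$.
\end{proposition}

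\begin{proof}
Let $K=K_0\subset K_1\subset\dots$ be compact sets whose interiors cover $Y$, and let $W_n$ be the set of starting points of escape paths avoiding $K_n$. This set is open, since all points close to the start of such a path can be joined to a later point of it by a descending segment in $Y\setminus K_n$. An escape path avoiding $K_n$ stays in $W_n$ and eventually enters $W_{n+1}$. By the strong minimum principle, $(W_n)$ is an exit. So $W_0\cap\tK=\emptyset$, by Theorem \ref{exits}.

Conversely, let $y\notin\tK$, and let $(W_n)$ be any exit with $y\in W_0\subset K^c$. Fix $z\in W_n$. Let $\Lambda$ be the set of endpoints of descending paths in $W_n$ starting at $z$, and let $C$ be its closure in $W_n$. For every ball in $W_n$ with center in $C$, the open lower half is contained in $\Lambda$. So $1_{W_n\setminus C}$ is hyperharmonic on $W_n$. It vanishes at $z$, and hence, by accessibility, somewhere on $W_{n+1}$. Therefore $\Lambda\cap W_{n+1}\ne\emptyset$. Starting at $y$ and joining the paths obtained for $n=0,1,2,\dots$, we get an escape path in $K^c$.
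\end{proof}

With (\ref{extK}), this describes the extreme Jensen measures for every open set $Y$. To decide when (\ref{old}) holds, we introduce the following lid property.
\begin{description}
\item[(LP)] If $D\subset\real^d$ is bounded and open, $r<s$, and $Y$ contains both $\ov D\times[r,s)$ and $\partial D\times\{s\}$, then $Y$ contains $D\times\{s\}$.
\end{description}

\begin{theorem}\label{heat}
For the heat equation on an open set $Y$ in $\real^{d+1}$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] {\rm(LP)} holds.
\item[\rm(b)] The hull of every compact set is compact.
\item[\rm(c)] {\rm(AP)} holds.
\item[\rm(d)] $J_x(Y)=J'_x(Y)$ for every $x\in Y$.
\item[\rm(e)] Formula $(\ref{old})$ holds for every $x\in Y$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{pointwise} and \ref{ap}, (b)$\,\Rightarrow\,$(c)$\,\Rightarrow\,$(d)$\,\Leftrightarrow\,$(e).

Suppose that (b) fails for $K$. The functions $t$ and $-2dt-|y'|^2$ are superharmonic, so they are bounded below on $\tK$. Hence the closure $A$ of $\tK$ in $\real^{d+1}$ is compact. Since $\tK$ is closed in $Y$ and not compact, $A\setminus Y\ne\emptyset$. Let $2\rho:=\dist(K,\real^{d+1}\setminus Y)$.

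For $a\in A\setminus Y$, the open lower half of the ball $B(a,2\rho)$ lies in $\tK$. Indeed, any point $b$ in this half is the end of a descending segment in $B(a,2\rho)$ starting at a point of $\tK$. The segment avoids $K$. If it left $Y$, or if $b\notin\tK$, then Proposition \ref{heat-hull} would be violated at its starting point.

Choose $s$ such that the compact set $C:=\{y'\colon(y',s)\in A\setminus Y\}$ is not empty, and let $D:=\{y'\colon\dist(y',C)<\rho\}$. Then $\ov D\times[s-\rho,s)\subset\tK\subset Y$, and so $\ov D\times\{s\}\subset A$. Since $\partial D\cap C=\emptyset$, we obtain $\partial D\times\{s\}\subset Y$. But $C\times\{s\}$ does not meet $Y$. So (LP) fails, and we have proved (a)$\,\Rightarrow\,$(b).

Finally, suppose that (LP) fails for $D,r,s$. Passing to a component, we may assume that $D$ is connected. Let
$$
K:=(\partial D\times[r,s])\cup(\ov D\times\{r\}),
$$
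and choose $x\in(D\times\{s\})\cap Y$; any point close to $\partial D\times\{s\}$ will do. A descending path which starts at $x$ and avoids $K$ eventually stays in a set $\ov D\times[r,s']$ with $s'<s$, which is compact in $Y$. So $x\in\tK$, and there is a measure $\mu\in J_x(Y,K)$, by Theorem \ref{main}.

Let $U\cc Y$ be open with $K\cup\{x\}\subset U$. Since $D\times\{s\}\not\subset Y$, there is a point $\zeta\in(D\times(r,s))\setminus U$. Join $x$ to $\zeta$ by a descending path in $D\times(r,s]$. Its part before the first exit from $U$ is an escape path for the space $U$ which avoids $K$. By Proposition \ref{heat-hull}, applied to $U$, there is $u\in\Sc(U)$ with $u\ge0$ on $K$ and $u(x)<0$. Hence $\mu\notin J_x(U)$. As $J_x(U)$ increases with $U$, we get $\mu\notin J'_x(Y)$, and (d) fails.
\end{proof}

\begin{remark}{\rm
Convex sets, cylinders $G\times(a,b)$, and sets $\{t>\vp(y')\}$ with $\vp$ continuous satisfy (LP), whereas $\real^{d+1}\setminus\{0\}$ does not. A set $\{t<\vp(y')\}$ satisfies (LP) if and only if $\min_{\ov D}\vp=\min_{\partial D}\vp$ for every nonempty bounded open $D\subset\real^d$. This fails for $\vp(y')=1+\cos\pi y'$, which accounts for \cite[Example 5]{HN}. Whenever (LP) fails, there is an extreme Jensen measure which appears in (\ref{new}) but not on the right side of (\ref{old}).}
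\end{remark}

\begin{thebibliography}{99}

\bibitem{BH78} J.~Bliedtner and W.~Hansen.
Simplicial cones in potential theory II (approximation theorems).
{\em Invent. Math.}, 46:255--275, 1978.

\bibitem{BH} J.~Bliedtner and W.~Hansen.
{\em Potential Theory -- An Analytic and Probabilistic Approach to Balayage}.
Springer, Berlin, 1986.

\bibitem{CR} B.\,J.~Cole and T.\,J.~Ransford.
Jensen measures and harmonic measures.
{\em J. Reine Angew. Math.}, 541:29--53, 2001.

\bibitem{CC} C.~Constantinescu and A.~Cornea.
{\em Potential Theory on Harmonic Spaces}.
Springer, Berlin, 1972.

\bibitem{GGG} S.\,J.~Gardiner, M.~Goldstein, and K.~GowriSankaran.
Global approximation in harmonic spaces.
{\em Proc. Amer. Math. Soc.}, 122:213--221, 1994.

\bibitem{HN} W.~Hansen and I.~Netuka.
Jensen measures in potential theory.
{\em Potential Anal.}, 37:79--90, 2012.
Statement and formula numbers refer to arXiv:1007.1311.

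\bibitem{HN18} W.~Hansen and I.~Netuka.
Reduced functions and Jensen measures.
{\em Proc. Amer. Math. Soc.}, 146:153--160, 2018.

\bibitem{HN19} W.~Hansen and I.~Netuka.
Nearly hyperharmonic functions and Jensen measures.
{\em Ann. Acad. Sci. Fenn. Math.}, 44:3--14, 2019.

\bibitem{Moko} G.~Mokobodzki.
\'El\'ements extr\'emaux pour le balayage.
{\em S\'eminaire Brelot--Choquet--Deny}, 13, no.~5, 1969/70.

\bibitem{Roy} S.~Roy.
Extreme Jensen measures.
{\em Ark. Mat.}, 46:153--182, 2008.

\bibitem{W08} N.\,A.~Watson.
An extension theorem for supertemperatures.
{\em Ann. Acad. Sci. Fenn. Math.}, 33:131--141, 2008.

\bibitem{W12} N.\,A.~Watson.
{\em Introduction to Heat Potential Theory}.
Amer. Math. Soc., Providence, RI, 2012.

\end{thebibliography}
\end{document}
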